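\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{{\mathbb R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\Om}{\Omega}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Ginf}{\ensuremath{(\mathrm{G}^\infty)}}

\begin{document}

\title[Iterated discs and eigenvalues of the Hessian]
{Iterated discs and the Dirichlet problem for eigenvalues of the Hessian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the bounded domains $\Om\subset\R^N$ in which the problem $\lambda_j(D^2u)=0$, $u|_{\partial\Om}=g$, has a continuous solution for every continuous $g$. Blanc and Rossi stated that this happens exactly when a condition (G) on the flat slices of $\Om$ holds. We show that (G) is not sufficient for any $1<j<N$, even for $C^\infty$ domains, and that an iterated version of it is necessary and sufficient in every bounded domain. When the boundary is continuous, the new condition is also equivalent to the convergence of the associated game. For $C^3$ domains we prove that (G) can fall short only if two principal curvatures vanish together on a large enough set. Otherwise we obtain an explicit criterion in terms of the curvatures.
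\end{abstract}

\maketitle

\section{Introduction}

This paper deals with the Dirichlet problem
\begin{equation}\label{P}\tag{$\lambda_j,g$}
\left\{
\begin{array}{ll}
\lambda_j(D^2u)=0\qquad&\mbox{in }\Om,\\[4pt]
u=g&\mbox{on }\partial\Om,
\end{array}
\right.
\end{equation}
where $\Om$ is a bounded domain in $\R^N$, $N\ge2$, and $\lambda_1\le\dots\le\lambda_N$ denote the eigenvalues of a symmetric matrix. We call $\Om$ \emph{regular} if \eqref{P} has a viscosity solution $u\in C(\ol\Om)$ for every $g\in C(\partial\Om)$. Changing the sign of $u$ exchanges $j$ and $N-j+1$, so regularity depends on $j$ only through
\[
k=\min\{j,N-j+1\}.
\]

Harvey and Lawson \cite{HL} proved a comparison principle for the equation. They also showed that a smooth domain is regular when its principal curvatures $\kappa_1\le\dots\le\kappa_{N-1}$ (positive for a ball) satisfy
\begin{equation}\tag{H}
\kappa_k>0\quad\mbox{on }\partial\Om .
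\end{equation}
Blanc and Rossi \cite{BR} introduced a condition that requires no smoothness. The domain satisfies $(G_l)$ if, for all $y\in\partial\Om$ and $r>0$, there is $\delta>0$ such that every $l$-dimensional affine plane through a point of $\Om\cap B_\delta(y)$ meets $\partial\Om\cap B_r(y)$. Their condition (G) consists of $(G_j)$ and $(G_{N-j+1})$, and is therefore the same as $(G_k)$. Their main theorem \cite[Theorem 1]{BR} asserts that $\Om$ is regular if and only if (G) holds. For convex domains, Birindelli, Galise and Ishii \cite{BGI} related (G) to the dimension of the faces, and used it to characterize solvability for the truncated Laplacians.

Condition (G) is indeed necessary, but we will see that it is not sufficient when $1<j<N$. Our first aim is to find the condition that replaces it.

A \emph{$k$-disc} with center $x$ and radius $r>0$ is a set $D=(x+S)\cap\ol{B_r(x)}$, where $S$ is a $k$-dimensional subspace. We write $\partial D$ for its relative boundary. Put $\tau_0=0$ and, for $x\in\Om$,
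\begin{equation}\label{rec}
\tau_{m+1}(x)=\sup\big\{r^2+\ell(x)\big\},
\end{equation}
where the supremum runs over all $k$-discs $D\subset\Om$ with center $x$ and radius $r$, and all affine functions $\ell$ with $\ell\le\tau_m$ on $\partial D$. Thus $\sqrt{\tau_1(x)}$ is the supremum of the radii of the discs centered at $x$ that fit in $\Om$. The function $\tau_2$ also takes into account the discs centered on the rim of a first disc, and so on. The sequence increases to a bounded function $\tau$.

Condition (G) turns out to say that each $\tau_m$ tends to zero at $\partial\Om$ (Lemma~\ref{lem.G}). The right condition asks for this uniformly in $m$:
\begin{equation}\tag{$\mathrm{G}^\infty$}
\tau(x)\to0\qquad\mbox{as }\dist(x,\partial\Om)\to0 .
\end{equation}
Let $g_0(x)=-|x|^2$ if $j=k$, and $g_0(x)=|x|^2$ otherwise.

\begin{theorem}\label{teo.main}
For every bounded domain $\Om$ and every $j$, the following are equivalent:
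\begin{enumerate}
\item[(a)] $\Om$ is regular;
\item[(b)] the problem $(\lambda_j,g_0)$ has a solution in $C(\ol\Om)$;
\item[(c)] $\Om$ satisfies \Ginf.
\end{enumerate}
Suppose that they hold. Let $y\in\partial\Om$, and let $\omega:[0,\infty)\to[0,\infty)$ be concave and nondecreasing, with $|g(z)-g(y)|\le\omega(|z-y|^2)$ for $z\in\partial\Om$. Then the solution of \eqref{P} satisfies
\begin{equation}\label{mod}
|u(x)-g(y)|\le\omega\big(\tau(x)+|x-y|^2\big),\qquad x\in\Om .
\end{equation}
\end{theorem}

The uniformity in $m$ cannot be dropped, even for very smooth domains.

\begin{theorem}\label{teo.counter}
Let $1<j<N$. There is a bounded $C^\infty$ domain that satisfies {\rm(G)} and is not regular. It can be chosen so that $\kappa_k>0$ at every boundary point outside a single segment. If $4\le j\le N-3$, it can instead be chosen with real-analytic boundary.
\end{theorem}

Next we consider the game of \cite{BR}. In each round one player selects a $j$-dimensional subspace, the opponent selects a unit vector $v$ in it, and a fair coin moves the token by $\pm\eps v$. For a bounded payoff $g\in C(\R^N)$ the value $u^\eps$ satisfies $|u^\eps|\le\sup|g|$ and, by \cite[Theorem 3]{BR},
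\begin{equation}\label{DPP}\tag{DPP}
\left\{
\begin{array}{ll}
\displaystyle u^\eps(x)=\inf_{\dim S=j}\ \sup_{v\in S,\,|v|=1}\frac{u^\eps(x+\eps v)+u^\eps(x-\eps v)}2,\quad&x\in\Om,\\[8pt]
u^\eps(x)=g(x),&x\notin\Om .
\end{array}
\right.
\end{equation}
Convergence as $\eps\to0$ is proved in \cite[Theorem 4]{BR} under a condition (F), recalled in Example~\ref{ex.F}. The same condition is used for the parabolic problem in \cite{BER}. We obtain the exact condition when the boundary is \emph{continuous}, that is, when $\Om$ is locally the region above the graph of a continuous function.

\begin{theorem}\label{teo.game}
Let $\Om$ have continuous boundary. The values $u^\eps$ converge uniformly on $\ol\Om$ to a continuous function for every $g$ if and only if \Ginf\ holds. The limit is then the solution of \eqref{P}.
\end{theorem}

Finally, we ask when (G) is enough. Call a compact set $K$ \emph{thin} if for every $\eps>0$ there is a function $\psi$, of class $C^2$ near $K$, with $|\psi|\le\eps$ and $D^2\psi\ge I$ on $K$. A set is \emph{$\sigma$-thin} if it is covered by countably many thin sets. Totally disconnected compact sets, and $C^2$ curves that contain no segment, are $\sigma$-thin (Example~\ref{ex.thin}).

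\begin{theorem}\label{teo.suff}
{\rm(a)} If $j\in\{1,N\}$, or if $\Om$ is convex, then $\Om$ is regular if and only if {\rm(G)} holds.

{\rm(b)} Let $1<j<N$, let $\partial\Om$ be of class $C^3$, and assume that
\[
E=\{y\in\partial\Om:\ \kappa_{k-1}(y)=\kappa_k(y)=0\}
\]
is $\sigma$-thin. Then regularity is equivalent to {\rm(G)}, and also to the condition
\begin{enumerate}
\item[$(\mathrm H_0)$] $\kappa_k\ge0$ on $\partial\Om$, and $\partial\Om$ contains no segment along which the normal is constant and $\kappa_{k-1}<0$.
\end{enumerate}
\end{theorem}

In the $C^\infty$ example of Theorem~\ref{teo.counter}, the set $E$ is exactly one segment. So in (b) the set $E$ may be a curved arc, but it cannot be allowed to be a straight one.

\begin{corollary}\label{cor.an}
A bounded domain in $\R^3$ with real-analytic boundary is regular for $\lambda_2(D^2u)=0$ if and only if $\kappa_2\ge0$ on $\partial\Om$.
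\end{corollary}

We do not know whether (G) suffices for real-analytic domains when $N\ge4$ and $k\in\{2,3\}$.

Several of the ideas below come from complex analysis. The complex version of \eqref{P} goes back to Hunt and Murray \cite{HM} and S\l odkowski \cite{Sl}. For plurisubharmonic functions, the regular domains are the B-regular domains of Sibony \cite{Si}. In that setting it is known that one quadratic datum decides regularity, and that the absence of analytic discs in the boundary does not. Thin sets are the real analogue of Catlin's property (P) \cite{Ca}, and the use of countable unions follows \cite{Si}. The subsolutions of our equation are the real $(j-1)$-convex functions studied by Pawlaschyk \cite{Pa}. The barriers in Theorem~\ref{teo.suff}(a) are essentially those of \cite{BGI}, and we include that part only to complete the picture.

Section~\ref{sect-prelim} contains the background on viscosity solutions, and Section~\ref{sect-discs} the properties of $\tau$. Theorems~\ref{teo.main} and~\ref{teo.counter} are proved in Section~\ref{sect-exist}, Theorem~\ref{teo.game} in Section~\ref{sect-games}, and Theorem~\ref{teo.suff} and its corollary in Section~\ref{sect-geom}.

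\section{Preliminaries}\label{sect-prelim}

We will often use the Courant--Fischer formulas
\[
\lambda_l(A)=\min_{\dim S=l}\ \max_{v\in S,\,|v|=1}\langle Av,v\rangle=\max_{\dim T=N-l+1}\ \min_{v\in T,\,|v|=1}\langle Av,v\rangle .
\]
For an upper semicontinuous function $v$, the inequality $\lambda_l(D^2v)\ge c$ means that $\lambda_l(D^2\phi(x))\ge c$ whenever $\phi\in C^2$ and $v-\phi$ has a local maximum at $x$. This property is local, and it is preserved by taking the maximum of two functions. We call $v$ a subsolution if $\lambda_j(D^2v)\ge0$, and a supersolution if $\lambda_{N-j+1}(D^2(-v))\ge0$. By the choice of $k$,
\begin{equation}\label{both}
\lambda_k(D^2v)\ge0\ \Longrightarrow\ \mbox{$v$ is a subsolution and $-v$ is a supersolution.}
\end{equation}

The comparison principle \cite[Theorem 6.5 and Proposition 2.3]{HL} reads as follows. Let $U$ be bounded and open, and let $v$ and $-w$ be upper semicontinuous on $\ol U$. If $v$ is a subsolution and $w$ is a supersolution in $U$, and $v\le w$ on $\partial U$, then $v\le w$ in $U$.

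We also need the maximum principle on slices. It is known (compare \cite{BR,HL,Pa}), and we recall the proof.

\begin{lemma}\label{lem.slice}
Let $\lambda_k(D^2v)\ge0$ in $\Om$. Let $D\subset\Om$ be a compact convex set of dimension $k$, and let $\ell$ be affine. If $v\le\ell$ on the relative boundary $\partial D$, then $v\le\ell$ on $D$.
\end{lemma}

\begin{proof}
Otherwise, for small $\eta>0$, the maximum of $v-\ell+\eta|x|^2$ on $D$ is not attained on $\partial D$. Let $\pi$ be the orthogonal projection onto the plane of $D$, and choose $\delta>0$ so that the cylinder $\{x:\pi x\in D,\ |x-\pi x|\le\delta\}$ lies in $\Om$. Put
\[
\phi_n=\ell-\eta|x|^2+n|x-\pi x|^2 .
\]
As $n\to\infty$, the maximum points of $v-\phi_n$ on the cylinder accumulate only at maximum points of $v-\ell+\eta|x|^2$ on $D$. Hence they are interior for large $n$. This is impossible, because $\lambda_k(D^2\phi_n)=-2\eta$.
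\end{proof}

\section{The geometry of iterated discs}\label{sect-discs}

\begin{lemma}\label{lem.tau}
The functions $\tau_m$ increase to a bounded lower semicontinuous function $\tau$. Moreover, $-\tau$ is the largest upper semicontinuous function $w$ on $\Om$ such that
\begin{equation}\label{comp}
w\le0\quad\mbox{and}\quad\lambda_k(D^2w)\ge2\quad\mbox{in }\Om .
\end{equation}
\end{lemma}

\begin{proof}
The recursion \eqref{rec} is monotone and $\tau_1\ge\tau_0$, so the sequence increases.

Let $w$ satisfy \eqref{comp}, and suppose that $\tau_m\le-w$. Let $(D,\ell)$ be admissible in \eqref{rec} at $x$. The function $v=w-|\cdot-x|^2$ satisfies $\lambda_k(D^2v)\ge0$, and $v\le-\ell-r^2$ on $\partial D$. Lemma~\ref{lem.slice} gives $r^2+\ell(x)\le-w(x)$. By induction, $\tau\le-w$. The choice $w=|x|^2-R^2$, with $\Om\subset B_R(0)$, shows that $\tau$ is bounded.

Suppose that $\tau_m$ is lower semicontinuous and that $(D,\ell)$ is admissible at $x$. Given $\eta>0$, the pair $(D+h,\ \ell(\cdot-h)-\eta)$ is admissible at $x+h$ for all small $h$. Hence every $\tau_m$ is lower semicontinuous, and so is $\tau$.

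Now let $D\subset\Om$ be a $k$-disc with center $x$ and radius $r$, and let $\ell$ be affine with $\ell\le\tau$ on $\partial D$. For $\eta>0$ the increasing open sets $\{\tau_m>\ell-\eta\}$ cover $\partial D$, so one of them contains it. Therefore
\begin{equation}\label{fixed}
\tau(x)\ge r^2+\ell(x).
\end{equation}
Assume that $-\tau-\phi$ has a local maximum at $x$, with $\lambda_k(D^2\phi(x))<2$. Then there are a $k$-dimensional subspace $S$ and $\eta>0$ such that
\[
\tau(x+h)\ge\tau(x)-\langle\nabla\phi(x),h\rangle-(1-\eta)|h|^2\qquad\mbox{for small }h\in S .
\]
On $|h|=r$ the right-hand side agrees with an affine function. So \eqref{fixed} yields $\tau(x)\ge\tau(x)+\eta r^2$, which is absurd. Thus $-\tau$ satisfies \eqref{comp}.
\end{proof}

\begin{lemma}\label{lem.G}
{\rm(i)} Condition {\rm(G)} holds if and only if $\tau_1$ tends to $0$ at $\partial\Om$. In that case every $\tau_m$ tends to $0$ at $\partial\Om$.

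{\rm(ii)} If $\ol\Om$ contains no $k$-disc centered on $\partial\Om$, then {\rm(G)} holds. The converse is true when the boundary is continuous.
\end{lemma}

\begin{proof}
Suppose that $\Om$ contains $k$-discs of a fixed radius $r$ with centers $x_n\to y\in\partial\Om$. For large $n$ their planes miss $\partial\Om\cap B_{r/2}(y)$, so (G) fails. Conversely, let $S_n$ be $k$-planes through points $x_n\in\Om$, with $x_n\to y$, that miss $\partial\Om\cap B_r(y)$. The connected set $S_n\cap B_r(y)$ lies in $\Om$, so $\tau_1(x_n)\ge r^2/4$ for large $n$. The rest of (i) follows by induction from
\[
\tau_{m+1}(x)\le\tau_1(x)+\sup\{\tau_m(z):\ z\in\Om,\ |z-x|^2\le\tau_1(x)\}.
\]

If (G) fails, a subsequence of the discs above converges to a disc in $\ol\Om$ centered at $y$. If the boundary is continuous, then for each $y\in\partial\Om$ there are $r,s_0>0$ and a unit vector $e$ such that
\begin{equation}\label{segment}
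\big(\ol\Om\cap\ol{B_r(y)}\big)+se\subset\Om\qquad\mbox{for }0<s<s_0 .
\end{equation}
So a small disc in $\ol\Om$ centered at $y$ can be pushed into $\Om$ by arbitrarily small translations, and (G) fails.
\end{proof}

\section{Existence and nonexistence of continuous solutions}\label{sect-exist}

Replacing $u$ by $-u$ if necessary, we assume in this section that $j=k$.

\subsection{The necessary and sufficient condition}

\begin{proof}[Proof of Theorem~\ref{teo.main}]
Clearly (a) implies (b). Let $u\in C(\ol\Om)$ solve $(\lambda_k,g_0)$. Since $-|x|^2$ is a supersolution, comparison gives
\begin{equation}\label{below}
u\le-|x|^2\quad\mbox{in }\ol\Om .
\end{equation}
Thus $w=u+|x|^2$ satisfies \eqref{comp}, and $0\le\tau\le-w$ by Lemma~\ref{lem.tau}. As $w$ is continuous and vanishes on $\partial\Om$, we get (c).

Assume (c), and set $\tau=0$ on $\partial\Om$. Let $g\in C(\partial\Om)$, $y\in\partial\Om$ and $a>0$. Take any $C\ge0$ with $|g(z)-g(y)|\le a+C|z-y|^2$ on $\partial\Om$, and define
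\[
b^\pm(x)=g(y)\pm\big(a+C\tau(x)+C|x-y|^2\big).
\]
By Lemma~\ref{lem.tau} and \eqref{both}, $b^-$ is a subsolution and $b^+$ is a supersolution. Both are continuous at $y$, and $b^-\le g\le b^+$ on $\partial\Om$.

Let $u$ be the supremum of all subsolutions that are upper semicontinuous on $\ol\Om$ and at most $g$ on $\partial\Om$. Then $b^-\le u\le b^+$. Since $y$ and $a$ are arbitrary, the semicontinuous envelopes of $u$ satisfy $u^*=u_*=g$ on $\partial\Om$. By Perron's method \cite[Section 4]{CIL}, $u^*$ is a subsolution and $u_*$ is a supersolution. Comparison gives $u^*\le u_*$, so $u$ is a continuous solution. This proves (a).

Finally, on $(0,\infty)$ the function $\omega$ is the infimum of its majorants of the form $a+Cs$, with $a>0$ and $C\ge0$. Hence \eqref{mod} follows from $b^-\le u\le b^+$.
\end{proof}

The first paragraph of the proof also shows that \eqref{mod} is an equality for $g=-|\cdot-y|^2$ and $\omega(s)=s$.

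\begin{remark}
The proof of sufficiency in \cite{BR} bounds from below the concave envelope of $g$ on each $j$-dimensional slice of $\Om$. These envelopes lie \emph{above} the solution, so this gives no lower bound for the solution. The examples below show that the step cannot be repaired.
\end{remark}

We need two tools for the examples. The first reduces the question to one about convex functions of fewer variables.

\begin{lemma}\label{lem.V}
Let $u\in C(\ol\Om)$ solve $(\lambda_k,g_0)$. Let $X,Y$ be orthogonal subspaces with $\dim X=k-1$. Let $U$ be open in $Y$, and assume that $(X\cap\ol{B_r(0)})+U\subset\Om$. Then
\[
V(p)=\max\Big\{0,\ r^2+\max_{\xi\in X,\,|\xi|\le r}u(\xi+p)\Big\}
\]
is continuous on $U$ and convex on every segment contained in $U$. Moreover, $0\le V\le r^2$, $V(p)=0$ for $|p|\ge r$, and $u(p)\le V(p)-r^2$.
\end{lemma}

\begin{proof}
Everything except convexity is clear from \eqref{below}. Given $[p,q]\subset U$, let $D=(X\cap\ol{B_r(0)})+[p,q]$. Let $\ell$ be the affine function on $D$ that is constant in the directions of $X$ and agrees with $V$ at $p$ and $q$. Then $\ell\ge0$ on $D$. We have $r^2+u\le\ell$ on the two ends of $D$ by the definition of $V$, and on its lateral boundary by \eqref{below}. By Lemma~\ref{lem.slice} this holds on all of $D$. Hence $V\le\ell$ on $[p,q]$.
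\end{proof}

The second tool is an elementary observation. Suppose that $\Om=\{\rho<0\}$ near $y\in\partial\Om$, with $\rho\in C^2$ and $\nabla\rho(y)\ne0$. If $D^2\rho(y)$ is positive definite on an $(N-k)$-dimensional subspace of the tangent space, then $\kappa_k(y)>0$. This applies in particular if $D^2\rho(y)$ is positive definite on some subspace of dimension $N-k+1$. When $\kappa_k(y)>0$, no $k$-disc centered at $y$ lies in $\ol\Om$.

\subsection{A smooth domain that satisfies (G) and is not regular}\label{sub.smooth}

Here we prove the first two assertions of Theorem~\ref{teo.counter}, so $2\le k\le N-1$. Let $\Gamma\in C^\infty(\R)$ be given by
\[
\Gamma(0)=\Gamma'(0)=0,\qquad\Gamma''(s)=e^{-1/|s|}\sin^2(1/s)\quad(s\ne0).
\]
This function is convex, positive for $s\ne0$, and vanishes to infinite order at $0$. Write $x=(t,s,z,\eta,x_N)\in\R\times\R\times\R^{k-2}\times\R^{N-k-1}\times\R$, and put
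\[
f=(1+t^2)\big(\Gamma(s)+|\eta|^2\big)-\Gamma''(s)-(1-t^2)|z|^2 .
\]
Near the origin our domain will be $\{x_N>f\}$. For $N=3$ this is simply
\[
x_3>(1+t^2)\Gamma(s)-\Gamma''(s).
\]

\medskip\noindent\emph{Step 1: the domain.}
Let $\chi\ge0$ be a smooth radial function that vanishes for $|x|\le1/4$, with $\chi>0$ and $D^2\chi>0$ for $|x|>1/4$. Set
\begin{equation}\label{rho}
\rho=f-x_N+\Lambda\chi .
\end{equation}
By Sard's theorem we can take $\Lambda>0$ to be a regular value of $(x_N-f)/\chi$ on $\{|x|>1/4\}$, and so large that $\rho>0$ on $|x|=1/2$. Since $\partial_N\rho=-1$ for $|x|\le1/4$, the open set $\{|x|<1/2,\ \rho<0\}$ has $C^\infty$ boundary.

Let $r=1/20$, let $X$ be the $(t,z)$-space, let $Y$ be the $(s,x_N)$-plane, and put
\[
U=\{(s,x_N):\ |s|<2r,\ \ 2\Gamma(s)-\Gamma''(s)<x_N<2r\}.
\]
The set $(X\cap\ol{B_r(0)})+U$ is connected and lies in $B_{1/4}(0)$. On it we have $f\le2\Gamma-\Gamma''<x_N$. We define $\Om$ as the component of $\{|x|<1/2,\ \rho<0\}$ that contains this set. Then $\partial\Om$ contains the origin, and hence the whole segment $J=\{(t,0,\dots,0):|t|\le1/4\}$.

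\medskip\noindent\emph{Step 2: $\kappa_k>0$ on $\partial\Om\setminus J$.}
On a vector $(a,b)$ of the $(t,\eta)$-space, the form $D^2f$ takes the value
\begin{multline*}
2(\Gamma+|\eta|^2+|z|^2)a^2+8ta\langle\eta,b\rangle+2(1+t^2)|b|^2\\
\ge2(\Gamma+|z|^2)a^2+(2-4|t|)\big(|\eta|^2a^2+|b|^2\big).
\end{multline*}
For $|t|<1/2$ this form is nonnegative, and it is positive definite unless $(s,z,\eta)=0$.

Let $y\in\partial\Om\setminus J$. If $|y|>1/4$, then $D^2\rho(y)$ is positive definite on the $(t,\eta,x_N)$-space, which has dimension $N-k+1$. If $|y|\le1/4$, then $(s,z,\eta)\ne0$ at $y$. In this case $D^2\rho(y)=D^2f(y)$ is positive definite on the tangent vectors in that space, and these form a subspace of dimension $N-k$. In both cases $\kappa_k(y)>0$.

On $J$ we have $f=0$ and $\nabla f=0$, and the second fundamental form has $k-2$ negative and two zero eigenvalues. So $\kappa_{k-1}=\kappa_k=0$ there.

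\medskip\noindent\emph{Step 3: {\rm(G)} holds.}
By Lemma~\ref{lem.G} and Step 2, it is enough to exclude a $k$-disc in $\ol\Om\subset\{x_N\ge f\}$ centered at a point $y\in J$. Let $S$ be the direction space of such a disc. Since $f(y)=0$ and $\nabla f(y)=0$, we have $S\subset\{x_N=0\}$, and $f\le0$ on the disc. The space $S\cap\{z=0\}$ has dimension at least two. If it contains a vector $v$ with $v_\eta\ne0$, then
\[
f(y+hv)\ge h^2|v_\eta|^2-\Gamma''(hv_s)>0\qquad\mbox{for small }h\ne0 .
\]
Otherwise it is the $(t,s)$-plane, and there $f=(1+t^2)\Gamma(s)>0$ at $s=1/(n\pi)$ for every positive integer $n$. Both cases are impossible.

\medskip\noindent\emph{Step 4: $\Om$ is not regular.}
Suppose that $u\in C(\ol\Om)$ solves $(\lambda_k,g_0)$, and let $V$ be given by Lemma~\ref{lem.V}. For $0<\delta<r$ consider
\[
p(s)=(s,2\Gamma(s)+\delta)\in U,\qquad\alpha(s)=V(p(s)),\qquad|s|<2r .
\]
Fix $s$, and let $d=\Gamma''(s)+\delta/2$. The vertical segment from $p(s)-de_N$ to $p(s)$ lies in $U$. So for small $\Delta\ge0$, convexity and $0\le V\le r^2$ give
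\[
V(p(s)+\Delta e_N)-V(p(s))\ge\frac\Delta d\big(V(p(s))-V(p(s)-de_N)\big)\ge-\frac{r^2\Delta}d .
\]
For small $h$ the chord from $p(s-h)$ to $p(s+h)$ lies in $U$. Its midpoint is $p(s)+\Delta_he_N$, where
\[
0\le\Delta_h=\Gamma(s+h)+\Gamma(s-h)-2\Gamma(s)=\Gamma''(s)h^2+o(h^2).
\]
Using convexity on the chord, we obtain
\[
\liminf_{h\to0}\frac{\alpha(s+h)+\alpha(s-h)-2\alpha(s)}{h^2}\ge-\frac{2r^2\Gamma''(s)}{d}\ge-2r^2 .
\]
This holds at every $s$, and $\alpha$ is continuous. By Schwarz's theorem on symmetric second derivatives, $\alpha(s)+r^2s^2$ is convex. Since $\alpha(\pm r)=0$, we get $\alpha(0)\le r^4$. Hence
\[
u(\delta e_N)\le r^4-r^2<0\qquad\mbox{for }0<\delta<r .
\]
Letting $\delta\to0$ contradicts $u(0)=g_0(0)=0$.\qed

\subsection{A real-analytic example}

We now prove the last assertion of Theorem~\ref{teo.counter}, so $k\ge4$ and $N\ge2k-1$. Write
\[
x=(\xi,w,\eta,x_N)\in\R^{k-1}\times\mathbb C\times\R^{N-k-2}\times\R .
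\]

\medskip\noindent\emph{Step 1: an auxiliary polynomial.}
Let $\sigma(\xi)=\sigma_0(\xi+e_1)$, where $\sigma_0=(|\xi|^2+3)^2-16(\xi_1^2+\xi_2^2)$ defines a torus. Then $\sigma\to+\infty$ at infinity, and $\nabla\sigma\ne0$ on $\{\sigma=0\}$. At the origin we have
\[
\sigma=0,\qquad\nabla\sigma=-16e_1,\qquad\partial_{22}\sigma=-16,\qquad\partial_{33}\sigma=16 .
\]
Fix $a\in(0,1)$ such that, for $|\xi|\le2a$, the form $D^2\sigma$ takes both signs on $\nabla\sigma^\perp$. For $\Lambda\ge1$ put
\[
Q=(|\xi|^2-a^2)\sigma^2+\Lambda\sigma^4\ge-1 .
\]
We claim that there is $\eps_0>0$, independent of $\Lambda$, such that wherever $|\sigma|\le\eps_0$ some unit vector $v$ satisfies $D^2Q(v,v)\ge0$. If $|\xi|\le2a$ and $v\perp\nabla\sigma$, then
\[
D^2Q(v,v)=2\sigma^2+\big(2(|\xi|^2-a^2)\sigma+4\Lambda\sigma^3\big)D^2\sigma(v,v),
\]
and we are free to choose the sign of $D^2\sigma(v,v)$. If $|\xi|>2a$, take $v=\nabla\sigma/|\nabla\sigma|$. Then
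\[
D^2Q(v,v)=2(|\xi|^2-a^2)|\nabla\sigma|^2+O(|\sigma|)+4\Lambda\sigma^2\big(3|\nabla\sigma|^2+O(|\sigma|)\big),
\]
with constants independent of $\Lambda$. This is positive when $|\sigma|$ is small, which proves the claim. Now fix $\Lambda$ so large that $Q>2$ where $|\sigma|>\eps_0$.

\medskip\noindent\emph{Step 2: the domain.}
For $C\ge1$ let
\[
P=Q(\xi)+\re w^3+(C+|\xi|^2)|w|^4,\qquad\rho=P+|\eta|^2+x_N^2-2cx_N,
\]
where $c\in(0,1)$ and $c^2$ is a regular value of $P$. Then $\{\rho<0\}$ is bounded, and $\nabla\rho\ne0$ on $\{\rho=0\}$. On $\{\rho\le0\}$ we have $P<1$, and therefore $Q<2$ and $C|w|^4-|w|^3<2$. So on this set $|\sigma|\le\eps_0$, and $\xi$ is bounded independently of $C$ and $c$. We may thus fix $C$ so large that $16|\xi|^2|w|<3$ on $\{\rho\le0\}$.

Choose $r>0$ so that $Q\le0$ for $|\xi|\le r$ and $(C+r^2)r\le1$. Consider the tripod
\[
\Upsilon=\{-h\zeta:\ 0\le h\le r,\ \zeta^3=1\}\subset\mathbb C .
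\]
We have $\rho<0$ on the connected set $\{|\xi|\le r,\ w\in\Upsilon,\ \eta=0,\ 0<x_N<2c\}$. Let $\Om$ be the component of $\{\rho<0\}$ that contains this set. Its boundary is real-analytic and contains the origin.

\medskip\noindent\emph{Step 3: {\rm(G)} holds.}
Let $y\in\partial\Om$, and suppose first that $w\ne0$ at $y$. Take $v$ from Step 1. Take a unit vector $b$ in the $w$-plane on which the Hessian of $\re w^3$ equals $6|w|$. Then
\[
D^2P(v,v)\ge2|w|^4,\qquad D^2P(b,b)\ge6|w|,\qquad|D^2P(v,b)|\le8|\xi||w|^3 .
\]
By the choice of $C$, the form $D^2P$ is positive definite on the span of $v$ and $b$. Adding the $(\eta,x_N)$-space, we get a subspace of dimension $N-k+1$ on which $D^2\rho(y)$ is positive definite. So $\kappa_k(y)>0$.

Suppose now that $w=0$ at $y$. Every $k$-dimensional subspace contains a vector $v\ne0$ with $v_\xi=0$. For $h\ne0$,
\[
\tfrac12\big(\rho(y+hv)+\rho(y-hv)\big)=h^2(|v_\eta|^2+v_N^2)+h^4(C+|\xi|^2)|v_w|^4>0 .
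\]
In both cases no $k$-disc centered at $y$ lies in $\ol\Om$, and Lemma~\ref{lem.G} applies.

\medskip\noindent\emph{Step 4: $\Om$ is not regular.}
Suppose that $u\in C(\ol\Om)$ solves $(\lambda_k,g_0)$, and let $0<\delta<c$. Apply Lemma~\ref{lem.V} with $X$ the $\xi$-space and $U$ a small neighborhood of $\Upsilon\times\{\delta\}$ in the $(w,x_N)$-space. The function $V(\cdot,\delta)$ is convex near $0$ and along each leg of $\Upsilon$, and it vanishes at the three tips. So, for small $h>0$,
\[
V(0,\delta)\le\frac13\sum_{\zeta^3=1}V(-h\zeta,\delta)\le\Big(1-\frac hr\Big)V(0,\delta).
\]
Thus $V(0,\delta)=0$, and $u(\delta e_N)\le-r^2$. Letting $\delta\to0$ contradicts $u(0)=0$. This completes the proof of Theorem~\ref{teo.counter}.\qed

\section{Games}\label{sect-games}

We use the half-relaxed limits of Barles and Souganidis \cite{BS}, defined on $\R^N$ by
\[
\underline u(x)=\liminf_{\eps\to0,\ z\to x}u^\eps(z),\qquad\ol u(x)=\limsup_{\eps\to0,\ z\to x}u^\eps(z).
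\]

\begin{lemma}\label{lem.cons}
Let $\phi\in C^2$. Suppose that $\underline u-\phi$ has a local minimum at $x$, and that either $x\in\Om$ or $\underline u(x)<g(x)$. Then $\lambda_j(D^2\phi(x))\le0$. Likewise, if $\ol u-\phi$ has a local maximum at $x$, and either $x\in\Om$ or $\ol u(x)>g(x)$, then $\lambda_j(D^2\phi(x))\ge0$.
\end{lemma}

\begin{proof}
We may assume that the minimum is strict. There are $\eps_n\to0$ and $x_n\to x$ such that $u^{\eps_n}(x_n)\to\underline u(x)$ and
\[
u^{\eps_n}-\phi\ge(u^{\eps_n}-\phi)(x_n)-\eps_n^3
\]
in a fixed ball around $x$. Under either assumption $x_n\in\Om$ for large $n$, because $u^\eps=g$ outside $\Om$. Then \eqref{DPP}, Taylor's formula and the Courant--Fischer formula give $\frac12\eps_n^2\lambda_j(D^2\phi(x_n))\le o(\eps_n^2)$. Dividing by $\eps_n^2$ proves the first statement. The second is proved in the same way.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{teo.game}]
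By Lemma~\ref{lem.cons}, a continuous uniform limit of $u^\eps$ solves \eqref{P}. So \Ginf\ is necessary, by Theorem~\ref{teo.main}.

Assume \Ginf, and set $\tau=0$ on $\partial\Om$. Let $y\in\partial\Om$, and take $r,s_0,e$ as in \eqref{segment}. Note that $r$ may be taken arbitrarily small. Put
\[
c=\min_{\ol{B_r(y)}}g,\qquad v=\min\{\underline u,c\}.
\]
The function $v$ is a supersolution in the whole ball $B_r(y)$. Indeed, at a point where $v<c$ this follows from Lemma~\ref{lem.cons}. At a point where $v=c$, any test function touching $v$ from below has a local maximum. Note also that $v=c$ in $B_r(y)\setminus\ol\Om$.

Fix $C>0$ with $Cr^2\ge2\sup|g|$. For $0<s<s_0$, the function
\[
b(x)=c-C\big(\tau(x+se)+|x-y|^2\big)
\]
is a subsolution in $W=B_r(y)\cap(\Om-se)$, and $y\in W$. On $\partial W\cap\partial B_r(y)$ we have $b\le-\sup|g|\le v$. Any other point $x\in\partial W$ satisfies $x+se\in\partial\Om$. Then $x\notin\ol\Om$ by \eqref{segment}, so $b(x)\le c=v(x)$. By comparison,
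\[
\underline u(y)\ge v(y)\ge c-C\tau(y+se).
\]
Letting $s\to0$ and then $r\to0$, we obtain $\underline u(y)\ge g(y)$.

In view of \eqref{both}, the symmetric argument gives $\ol u\le g$ on $\partial\Om$. If $u$ is the solution of \eqref{P}, comparison now gives $\ol u\le u\le\underline u$ on $\ol\Om$. Hence $u^\eps\to u$ uniformly on $\ol\Om$.
\end{proof}

\section{Geometric conditions that imply regularity}\label{sect-geom}

Let $\theta$ be the upper semicontinuous envelope on $\ol\Om$ of the function $\tau:\Om\to\R$. We call
\[
\mathcal I=\{y\in\partial\Om:\ \theta(y)>0\}
\]
the \emph{irregular set}. By Theorem~\ref{teo.main}, $\Om$ is regular exactly when $\mathcal I=\emptyset$. By Lemma~\ref{lem.G}, regularity always implies (G).

\subsection{Convex domains}

\begin{proof}[Proof of Theorem~\ref{teo.suff}(a)]
Let $\Om$ be convex and satisfy (G). Let $y\in\partial\Om$, which we take as the origin. By Lemma~\ref{lem.G}(ii), the face of $\ol\Om$ that contains $y$ in its relative interior has dimension at most $k-1$. Let $\pi$ be the orthogonal projection whose kernel is the span of this face. Then $0$ is an extreme point of $\pi(\ol\Om)$.

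At an extreme point, a continuous function equals the infimum of its affine majorants. So for each $\eps>0$ there is an affine function $\ell\ge|\cdot|^2$ on $\pi(\ol\Om)$ with $\ell(0)<\eps$. The function $w=|\pi x|^2-\ell(\pi x)$ satisfies \eqref{comp}. Hence $\theta(y)\le\eps$, and $\Om$ is regular.

It remains to see that (G) forces convexity when $k=1$. A domain that is not convex contains segments $[a,b]$ and $[b,c]$ with $[a,c]\not\subset\Om$. Move a point $p$ from $b$ towards $c$ until $[a,p]$ first meets $\partial\Om$. A contact point is interior to this segment, which is a limit of segments contained in $\Om$. So $\tau_1$ does not tend to zero at that point.
\end{proof}

\subsection{Thin sets are removable}

\begin{example}\label{ex.thin}
A totally disconnected compact set is thin. To see this, cover it by finitely many disjoint open sets of small diameter. On each of them take $\psi=\frac12|x-c|^2$, where $c$ is one of its points.

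Near a point of nonzero curvature, a $C^2$ curve can be written as $x''=\gamma(x_1)$, with $x''=(x_2,\dots,x_N)$ and $\gamma_2''>0$. The function
\[
\gamma_2(x_1)-x_2+|x''-\gamma(x_1)|^2
\]
vanishes on the curve and has positive definite Hessian there. Its large multiples show that a small closed arc around the point is thin. If the curve contains no segment, its points of zero curvature form a relatively closed, totally disconnected set. So the whole curve is $\sigma$-thin.
\end{example}

A sum of subsolutions need not be a subsolution, so local barriers cannot simply be added. We use instead the following test, which involves only the values of $\theta$ on $\partial\Om$.

\begin{lemma}\label{lem.test}
Let $B$ be a ball centered at $y\in\partial\Om$. Let $\rho,\psi\in C(\ol\Om\cap B)$, with $\rho=0$ on $\partial\Om\cap B$ and $\rho<0$ in $\Om\cap B$. Assume that
\[
\lambda_k(D^2(\psi+t\rho))\ge3\quad\mbox{in }\Om\cap B\quad\mbox{for all large }t .
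\]
If $(\theta+\psi)|_{\partial\Om}$ has a local maximum at $y$, then $\theta(y)=0$.
\end{lemma}

\begin{proof}
Suppose that $\theta(y)>0$. Subtract $\frac12|x-y|^2$ and a constant from $\psi$. We may then assume that the maximum is strict and equal to $0$, and that the differential inequality holds with $2$ in place of $3$. Shrink $B$ so that $\theta+\psi<0$ on $\partial\Om\cap\partial B$, and $\psi<-\theta(y)/2$ on $\ol\Om\cap\ol B$.

On the compact set $\ol\Om\cap\partial B$, the upper semicontinuous functions $\theta+\psi+t\rho$ decrease with $t$, and at each point they eventually become negative. So there are a large $t$ and $\delta\in(0,\theta(y)/2)$ such that $\phi=\psi+t\rho+\delta$ satisfies $\phi<-\theta$ on that set. The same inequality then holds near that set. Also $\phi<0$ in $\Om\cap B$.

Therefore the function equal to $\max\{-\tau,\phi\}$ in $\Om\cap B$, and to $-\tau$ in the rest of $\Om$, satisfies \eqref{comp}. Lemma~\ref{lem.tau} gives $\tau\le-\phi$ in $\Om\cap B$. Hence $\theta(y)\le-\phi(y)=\theta(y)-\delta$, a contradiction.
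\end{proof}

\begin{proposition}\label{prop.thin}
Assume either that $\Om$ satisfies {\rm(G)}, or that $\partial\Om$ is of class $C^2$ with $\kappa_k\ge0$. If $\mathcal I$ is $\sigma$-thin, then $\mathcal I=\emptyset$.
\end{proposition}

\begin{proof}
We first find, near each boundary point, a function $\rho$ as in Lemma~\ref{lem.test} with $\lambda_k(D^2\rho)\ge0$. In the $C^2$ case, write $\Om$ locally as $\{x_N>f(x')\}$ and take $\rho=f-x_N$.

Under (G) we take $\rho=-d$, where $d=\dist(\cdot,\partial\Om)$. If the inequality failed at $x\in\Om$, there would be a $k$-dimensional subspace $S$, a vector $p$ and $c>0$ such that
\[
d(x+h)\ge d(x)+\langle p,h\rangle+c|h|^2\qquad\mbox{for small }h\in S .
\]
Let $y=x+d(x)\nu$ be a boundary point nearest to $x$. Since $d(x+s\nu)+d(x-s\nu)\le2d(x)$ for small $s>0$, we have $\nu\notin S$. For $h$ in a fixed neighborhood of $0$ in $S$ and small $\eps>0$, we have $0\le d(x)+\langle p,h\rangle-\eps<d(x+h)$. So the points
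\[
x+h+\big(d(x)+\langle p,h\rangle-\eps\big)\nu=y-\eps\nu+h+\langle p,h\rangle\nu
\]
lie in $\Om$. They contain a $k$-disc centered at $y-\eps\nu$ whose radius does not depend on $\eps$. This contradicts (G).

Suppose now that $M=\max_{\partial\Om}\theta>0$. Let $K\subset\mathcal I$ be the closure of $\{y\in\partial\Om:\theta(y)>M/2\}$. By Baire's theorem there are $y\in K$ and $r>0$ such that $\gamma=\theta(y)-M/2>0$ and $K'=K\cap\ol{B_r(y)}$ is thin. Take $C>M/r^2$, and choose $\psi_0$ with $|\psi_0|<\gamma/2$ and $D^2\psi_0\ge(2C+4)I$ on $K'$. Put $\psi=\psi_0-C|x-y|^2$, and let $x_0$ maximize $\theta+\psi$ on $K'$. Comparing with the value at $y$, we find
\[
\theta(x_0)-C|x_0-y|^2>M/2 .
\]
Thus $x_0\in B_r(y)$ and $\theta(x_0)>M/2$. Since $\theta\le M/2$ on $\partial\Om\setminus K$, the point $x_0$ is a local maximum of $\theta+\psi$ on $\partial\Om$. Near $x_0$ we have $D^2\psi\ge3I$, so $\lambda_k(D^2(\psi+t\rho))\ge3$ for all $t>0$. Lemma~\ref{lem.test} gives $\theta(x_0)=0$, a contradiction.
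\end{proof}

\subsection{A criterion in terms of the curvatures}

\begin{proof}[Proof of Theorem~\ref{teo.suff}(b)]
Near a given point $y\in\partial\Om$ we use coordinates in which $y=0$ and $\Om=\{x_N>f(x')\}$, with $f(0)=0$ and $\nabla f(0)=0$. The eigenvalues of $D^2f$ have the same signs as the principal curvatures. Let $Z$ be the span of the eigenvectors of $D^2f(0)$ with negative eigenvalues.

\medskip\noindent\emph{{\rm(G)} implies $(\mathrm H_0)$.}
If $\kappa_k(y)<0$, then $\dim Z\ge k$ and $f\le0$ near $0$ in $Z$. Suppose instead that $y$ is an interior point of a segment as in $(\mathrm H_0)$, with direction $v$. Then $f$ and $\nabla f$ vanish along the segment, so $v\notin Z$. Taylor's formula in $z$ gives $f(sv+z)\le0$ for small $s\in\R$ and $z\in Z$, and $\dim Z\ge k-1$. In both cases $\ol\Om$ contains a $k$-disc centered at $y$, so (G) fails by Lemma~\ref{lem.G}.

\medskip\noindent\emph{$(\mathrm H_0)$ implies regularity.}
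By Proposition~\ref{prop.thin}, it suffices to prove that $\theta(y)=0$ for $y\notin E$. We claim that near $0\in\R^{N-1}$ there is a $C^2$ function $q\ge0$, vanishing only at $0$, with the following property:
\begin{itemize}
\item[$(*)$] for every $C>0$, the functions $\rho=f-x_N$ and $\psi=2|x|^2-Cq(x')$ satisfy the differential inequality of Lemma~\ref{lem.test} in some ball around each boundary point of a fixed neighborhood of $y$.
\end{itemize}
Granting this, fix a small $r>0$ and maximize $\theta+\psi$ over the part of the graph of $f$ where $|x'|\le r$. For large $C$ we have $\theta+\psi<0\le\theta(y)+\psi(y)$ where $|x'|=r$. So the maximum is attained at a point $x_0$ with $|x_0'|<r$. Lemma~\ref{lem.test} gives $\theta(x_0)=0$, and hence
\[
\theta(y)\le\psi(x_0)\le2|x_0|^2 .
\]
Letting $r\to0$, we get $\theta(y)=0$.

If $\kappa_k(y)>0$, the claim holds with $q=|x'|^2$. Otherwise $\kappa_{k-1}(y)<0$, because $y\notin E$. Then $D^2f$ has exactly $k-1$ negative eigenvalues at every point near $0$. In this case we take $q=|\nabla f|^2$.

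First we show that, at every point $x'$ near $0$,
\begin{equation}\label{third}
D^2f\,v=0\quad\Longrightarrow\quad D^3f(v,v,\cdot)=0 .
\end{equation}
If not, choose $e$ with $D^3f(v,v,e)<0$, and let $Z'$ be the negative space of $D^2f(x')$. Consider the form $D^2f(x'+he)$ on $Z'\oplus\R v$, for small $h>0$. It is uniformly negative definite on $Z'$. Its value at $v$ is at most $-ch$ for some $c>0$, and its mixed terms are $O(h)$. So it is negative definite on a space of dimension $k$, which contradicts $\kappa_k\ge0$.

Next we check that $q$ vanishes only at $0$. Write $x'=(\xi,z)\in Z^\perp\times Z$. By the implicit function theorem, near $0$ the set $\{\nabla_zf=0\}$ is a $C^2$ graph $z=\zeta(\xi)$ over a ball. The Hessian of $F(\xi)=f(\xi,\zeta(\xi))$ is the Schur complement in $D^2f$ of the negative definite block $D_z^2f$. This block accounts for all $k-1$ negative eigenvalues, so $F$ is convex.

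Suppose that $\nabla f$ has a second zero $(\xi_1,\zeta(\xi_1))$. Then $0$ and $\xi_1$ both minimize $F$, so $\nabla f=0$ along the curve $\gamma(s)=(s\xi_1,\zeta(s\xi_1))$, $0\le s\le1$. Differentiating once gives $D^2f\,\gamma'=0$. Differentiating again and using \eqref{third} gives $D^2f\,\gamma''=0$. Since $\gamma''\in Z$, where $D^2f$ is negative definite, we get $\gamma''=0$. Thus $\gamma$ is a segment on which $f$ and $\nabla f$ vanish, and this is excluded by $(\mathrm H_0)$.

It remains to prove $(*)$. For $v\in\ker D^2f$, \eqref{third} gives
\[
D^2q(v,v)=2|D^2f\,v|^2+2D^3f(v,v,\nabla f)=0 .
\]
Let $T(x')$ be the span of the eigenvectors of $D^2f(x')$ with nonnegative eigenvalues. It has dimension $N-k$, and it depends continuously on $x'$ because $\lambda_{k-1}(D^2f)<0\le\lambda_k(D^2f)$. Consider
\[
A_t=4I-CD^2q+tD^2f .
\]
At a fixed point $x_0'$, the form $D^2f$ is nonnegative on $T(x_0')$, and on its kernel $A_t$ equals $4I$ as a quadratic form. So $A_{t_0}>3I$ on $T(x_0')$ for some $t_0$. By continuity the same holds on $T(x')$ for $x'$ near $x_0'$. Since $D^2f\ge0$ on $T(x')$, it persists for all $t\ge t_0$. Hence $D^2(\psi+t\rho)\ge3I$ on $T(x')\oplus\R e_N$, which has dimension $N-k+1$. This proves $(*)$.
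\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor.an}]
A compact real-analytic surface contains no segment, since by analytic continuation it would contain a whole line. So $(\mathrm H_0)$ reduces to $\kappa_2\ge0$. For the same reason, the analytic set $E$ where the second fundamental form vanishes has empty interior in $\partial\Om$. It is therefore a countable union of points and analytic arcs, and none of these arcs contains a segment. By Example~\ref{ex.thin}, $E$ is $\sigma$-thin, and Theorem~\ref{teo.suff}(b) applies.
\end{proof}

\subsection{(F) is not necessary}

\begin{example}\label{ex.F}
Condition (F) of \cite{BR} requires the following for $l=j$ and $l=N-j+1$, at each $y\in\partial\Om$. There is $r>0$ such that, for every $\delta>0$, one can find an $l$-dimensional subspace $T$, a unit vector $v$ and $\mu>0$ with
\[
\{x\in\Om\cap B_r(y):\ \dist(x-y,T)<\mu,\ \langle v,x-y\rangle<\mu\}\subset B_\delta(y).
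\]

Take $N=3$ and $j=2$. Define $\rho$ by \eqref{rho} with $f=\re(x_1+ix_2)^3$, choosing $\Lambda$ in the same way. Let $\Om$ be the component of $\{|x|<1/2,\ \rho<0\}$ that has the origin on its boundary. The eigenvalues of $D^2f$ are $\pm6|(x_1,x_2)|$. As in Step 2 of Section~\ref{sub.smooth}, it follows that $\kappa_2>0$ except at the origin, where $\kappa_1=\kappa_2=0$. By Theorems~\ref{teo.suff}(b) and~\ref{teo.game}, $\Om$ is regular and the game converges.

However, (F) fails at $y=0$. Given $r>0$, fix $0<\delta<r'<\min\{r,1/4\}$. The function $f-x_3$ is odd, so every plane $T$ through the origin contains two points $\pm x\in\partial\Om$ with $|x|=r'$. For any $v$, one of them satisfies $\langle v,\cdot\rangle\le0$. The points of $\Om$ close to it violate the inclusion above.
\end{example}

Combining our results with \cite[Theorem 4]{BR}, we have
\[
\mathrm{(F)}\ \Longrightarrow\ \Ginf\ \Longleftrightarrow\ \Om\mbox{ is regular}\ \Longrightarrow\ \mathrm{(G)},
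\]
and neither of the outer implications can be reversed, even for smooth domains in $\R^3$.

\end{document}
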